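\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,bm,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\DeclareMathOperator{\initial}{in}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bd}{\mathbf d}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
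\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}

\title[Arbitrary Gr\"obner degenerations]{Arbitrary Gr\"obner degenerations of representations and flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Makhlin recovered the Gr\"obner degenerations of the flag variety of $SL_n$ given by the Gelfand--Tsetlin cone by exponentiating the action of an associative algebra $\Phi_n$ on degenerate representations. We extend this theorem from one cone to all weight vectors. The algebra remains the same, but its generators are allowed to shift the highest weight. The exponentials then parametrize birationally an irreducible component of the degeneration, and hence all of it when it is irreducible. We determine the prime initial ideals for which the original action suffices. We also show that shifts cannot be avoided: every toric Gr\"obner degeneration comes from weight-homogeneous operators on a single representation if and only if $n\le4$. The construction extends to partial flag varieties and to complete flag varieties of types B, C and D. In an addendum we show that a certain toric initial ideal does not come from any birational sequence.
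\end{abstract}

\maketitle

\section*{Introduction}

Several flat degenerations of flag varieties can be constructed from representations. One filters an irreducible representation $L_\la$, lets a degenerate algebra act on the associated graded space, and moves the highest weight line by exponentials. This scheme goes back to Feigin's PBW degeneration~\cite{Fe}. In~\cite{FFFM} it was carried out for all points of one maximal cone in the tropical flag variety.

A second cone was treated by Makhlin in~\cite{M1}. A vector $S$ of integer weights on the Pl\"ucker variables defines an initial ideal $\initial_S I$ of the Pl\"ucker ideal, a degeneration $F^S$ of the variety $F$ of complete flags in $\bC^n$, and associated graded spaces $L_\la^S$ with highest weight vectors $v_\la^S$. Let $\Phi_n$ be the algebra with generators $\varphi_{i,j}$, $1\le i<j\le n$, and relations
\begin{equation}\label{relations}
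\varphi_{i,j}\varphi_{k,\ell}=0\quad(i>k),\qquad \varphi_{i,j}\varphi_{i,\ell}=\varphi_{i,\ell}\varphi_{i,j}.
\end{equation}
For $c\in\bC^{\binom n2}$ put $\exp(c)=\prod\exp(c_{i,j}\varphi_{i,j})$, where $i$ increases from left to right. Makhlin defines an action of $\Phi_n$ on every $L_\la$, which we call the \emph{standard action}. His main result~\cite[Theorem A]{M1} concerns $S$ in the Gelfand--Tsetlin cone and regular $\la$. The standard action then descends to $L_\la^S$, and the points $\exp(c)v_\la^S$ are dense in $F^S\subset\bP(L_\la^S)$. The tropical flag variety has many other cones, so one is led to ask the following.

\begin{quote}
\emph{\textbf{Motivating question.} Which Gr\"obner degenerations of the flag variety can be recovered by exponentiating an action on the degenerate representations?}
\end{quote}

Let us recall the closest earlier work. The Lie algebra approach of~\cite{FFFM} has been developed for other root systems in~\cite{BF,EFFS}. Monomial bases have been attached to many more toric degenerations, by means of birational sequences in~\cite{FaFL,Bo} and of triangular monomial orders in~\cite{M2}. A general correspondence between prime initial ideals and valuations is given in~\cite{KaM}. To our knowledge, no construction of a degenerate action applies to all prime, or even all toric, initial ideals.

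The closure of a set of exponentials is irreducible, so irreducibility of $F^S$ is a necessary condition. We show that it is also sufficient, provided that $\Phi_n$ acts on $\cL=\bigoplus_\la L_\la$ and $\cL^S=\bigoplus_\la L_\la^S$ as a whole. Our generators map $L_{\la+\mu}$ to $L_\la$ for a fixed dominant weight $\mu$, the \emph{shift}. They are combinations of the standard operators with the contractions $L_{\la+\mu}\subset L_\la\otimes L_\mu\to L_\la$. We apply $\exp(c)$ to the collection $v^S=(v_\la^S)_\la$. In multi-index notation, the component of the result in $L_\la^S$ is the finite sum
\[
(\exp(c)v^S)_\la=\sum_T\frac{c^T}{T!}\,\varphi^Tv^S_{\la+|T|\mu}.
\]
For $\mu=0$ this is $\exp(c)v_\la^S$.

\begin{customthm}{A}[cf.\ Theorem~\ref{main}]\label{thma}
For every $S$ there is an action of $\Phi_n$ on $\cL$, with some shift, that descends to $\cL^S$ and has the following properties.
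\begin{enumerate}[label=(\roman*)]
\item For regular $\la$ the map $c\mapsto\bC(\exp(c)v^S)_\la$ is a birational morphism from $\bC^{\binom n2}$ to an irreducible component of $F^S\subset\bP(L_\la^S)$. Thus its image is dense in $F^S$ if and only if $F^S$ is irreducible.
\item The highest weight vectors generate $\cL^S$ if and only if $\initial_SI$ is prime.
\end{enumerate}
\end{customthm}

The action obeys the tensor product rule of~\cite{M1}. The proof also shows that every irreducible $F^S$ is rational and generically reduced.

Next we find the exact range of Makhlin's theorem in its original form. Given integers $A=(a_{i,j})_{i<j}$, assign degree $a_{i,j}$ to the entry $z_{i,j}$ of a generic upper unitriangular matrix. Let $\sigma(A)_J$ be the least degree of a monomial in the minor with columns $J$ and rows $1,\dots,|J|$. This is a triangular case of the tropical Stiefel map~\cite{FR,BO}. The Gelfand--Tsetlin cone and the cone of~\cite{FFFM} are obtained by imposing linear inequalities on $A$. We impose none.

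\begin{customthm}{B}[cf.\ Theorem~\ref{standard}]\label{thmb}
For every $A$, Theorem~\ref{thma} holds for $S=\sigma(A)$ with the standard action. Conversely, suppose that $\initial_SI$ is prime and that $F^S$ is recovered from the standard action. Then $S=\sigma(A)$ for some $A$, up to adding a constant in each fundamental representation.
\end{customthm}

The most attractive statement would be Theorem~\ref{thma} with $\mu=0$, at least for toric degenerations and with some other choice of operators. This statement is false.

\begin{customthm}{C}[cf.\ Proposition~\ref{small} and Theorem~\ref{nogo}]\label{thmc}
The following holds if and only if $n\le4$. For every $S$ with toric $\initial_SI$ and every regular $\la$ there are weight-homogeneous endomorphisms $\varphi_1,\dots,\varphi_m$ of $L_\la^S$ and a torus-fixed point $\bm v\in F^S$ such that $F^S$ is the closure of the set of points $\exp(c_1\varphi_1)\cdots\exp(c_m\varphi_m)\bm v$.
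\end{customthm}

Nothing is assumed here about the number of operators or the relations between them. Homogeneity holds in all of the theories cited above, and we make no claim about non-homogeneous operators. Section~\ref{other} extends Theorem~\ref{thma} to partial flag varieties and to the other classical types. The exceptional types are not treated. The addendum applies our counterexample to birational sequences.

\section{Generalities on Gr\"obner degenerations and the standard action}\label{generalities}

Fix $n\ge2$ and write $[k]=\{1,\dots,k\}$. The fundamental representation $L_{\om_k}=\wedge^k\bC^n$ of $\mathfrak{sl}_n$ has the basis $e_J$, $|J|=k$. The root vector $f_{i,j}$ takes $e_i$ to $e_j$. Let $R=\bC[X_J]$ with $\varnothing\ne J\subsetneq[n]$, and let $I\subset R$ be the ideal of $F\subset\bP=\prod_k\bP(L_{\om_k})$. The Pl\"ucker algebra $\cP=R/I$ is graded by dominant weights, and $\cP_\la=L_\la^*$. It is also graded by the characters of the diagonal torus $\bT=(\bC^*)^n$. The word \emph{homogeneous} will refer to both gradings.

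Given integers $S=(s_J)$, assign to $X_J$ the $S$-degree $s_J$. The ideal $\initial_SI$ is spanned by the parts of least $S$-degree of the elements of $I$, and $F^S\subset\bP$ is the subscheme it defines. This ideal contains no variable. We call it \emph{toric} if it is prime and generated by binomials.

Let $\cP_{\ge m}$ be spanned by the monomials of $S$-degree at least $m$, and let $\cL_{\le m}\subset\cL$ be the annihilator of $\cP_{\ge m+1}$. Denote the associated graded spaces by $\cP^S$ and $\cL^S=\bigoplus L_\la^S$. By~\cite[Section 1]{M1} we have $\cP^S=R/\initial_SI$ and $L_\la^S=(\cP^S_\la)^*$. For regular $\la$, evaluation embeds $F^S$ into $\bP(L_\la^S)$, and this embedding is $\bT$-equivariant. As a functional on $\cP^S$, the collection $v^S\in\prod_\la L_\la^S$ is the homomorphism that takes every $X_{[k]}$ to $1$ and the other variables to $0$.

Define the \emph{depth} of $J$, and of $X_J$, to be $n$ if $J$ is one of the sets $[k]$, and to be the least element of $[n]\setminus J$ otherwise. Let $\cP(i)\subset\cP$ be generated by the variables of depth at least $i$, and let $K(i)$ be its field of fractions. For $i<j$ put $z_{i,j}=X_{[i-1]\cup j}/X_{[i]}$. The $z_{i,j}$ and the $X_{[k]}$ are algebraically independent. We have $X_J=X_{[k]}D_J$, where $k=|J|$ and $D_J$ is the minor of the unitriangular matrix $(z_{i,j})$ with rows $[k]$ and columns $J$. If $J$ has depth $i<n$, expansion along row $i$ gives
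\begin{equation}\label{laplace}
X_J=\sum_{j\in J,\ j>i}\pm z_{i,j}X_{J-j+i},
\end{equation}
where $J-j+i=(J\setminus j)\cup i$ has depth greater than $i$. Hence the following linearity property holds for every $i<n$.
\begin{itemize}
\item[(L)] The $z_{i,j}$, $j>i$, are algebraically independent over $K(i+1)$. The variables of depth $i$ are linear forms in them over $K(i+1)$, and they span the space of all such forms.
\end{itemize}
Setting all $z_{i,j}$ with a given $i$ to zero retracts $\cP(i)$ onto $\cP(i+1)$. By composing these maps we get homomorphisms $\pi_i:\cP\to\cP(i)$ that kill the variables of depth less than $i$ and fix the others. Each $\pi_i$ preserves the spaces $\cP_{\ge m}$.

Let $\partial_{i,j}$ be the $K(i+1)$-linear derivation $\partial/\partial z_{i,j}$ of $K(i)$. By~\eqref{laplace} it preserves $\cP(i)$, where it agrees with the transpose of $f_{i,j}$. The transpose $\pi_i^*$ projects $L_\la$ onto the sum of the weight spaces whose weights differ from $\la$ by a combination of the simple roots $\alpha_i,\dots,\alpha_{n-1}$. Therefore
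\[
\varphi^0_{i,j}=(\partial_{i,j}\pi_i)^*=f_{i,j}\pi_i^*
\]
are the operators of the standard action defined in~\cite[Section 4]{M1}.

\section{Adapted coordinates}\label{coordinates}

In this section and the next, $S$ is arbitrary. Suppose that for each $i<n$ we have chosen variables $Y_{i,j}$, $j>i$, of depth $i$ that form a basis in the space of linear forms in (L). Let $\bY(i)$ consist of the $X_{[k]}$ and of the $Y_{\ell,j}$ with $\ell\ge i$. This set is algebraically independent and generates the field $K(i)$. Put $\bY=\bY(1)$.

Let $\nu$ be the valuation on $K(1)=\bC(\bY)$ that takes a polynomial in $\bY$ to the least $S$-degree of its monomials. We say that $\bY$ is \emph{adapted} to $S$ if $\nu(X_J)\ge s_J$ for all $J$. Note that
\begin{equation}\label{gauss}
\nu\Big(\sum_j\kappa_jY_{i,j}\Big)=\min_j\big(\nu(\kappa_j)+\nu(Y_{i,j})\big)\qquad\text{for }\kappa_j\in K(i+1).
\end{equation}
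We will choose bases with an extremal determinant, a familiar device from the theory of valuated matroids~\cite{DW}.

\begin{lemma}\label{adapted}
An adapted set $\bY$ exists.
\end{lemma}
\begin{proof}
We use decreasing induction on $i$. Suppose that $\bY(i+1)$ has been chosen, so that $\nu$ is defined on $K(i+1)$. For a tuple $(J_{i+1},\dots,J_n)$ of sets of depth $i$, let $\Delta\in K(i+1)$ be the determinant of the linear forms $X_{J_j}$. Among the tuples with $\Delta\ne0$ choose one that minimizes $\nu(\Delta)-\sum_js_{J_j}$, and put $Y_{i,j}=X_{J_j}$.

For $J$ of depth $i$ write $X_J=\sum_j\kappa_jY_{i,j}$. By Cramer's rule $\kappa_j=\Delta'/\Delta$, where $\Delta'$ belongs to the tuple in which $J_j$ is replaced by $J$. Minimality gives $\nu(\kappa_j)\ge s_J-s_{J_j}$. Now~\eqref{gauss} gives $\nu(X_J)\ge s_J$.
\end{proof}

Fix an adapted $\bY$. For $q\in\bC(\bY)$ with $\nu(q)\ge m$ define $[q]_m\in\bC(\bY)$ as follows: replace each $Y\in\bY$ by $\epsilon^{\nu(Y)}Y$ in $q$, divide by $\epsilon^m$, and set $\epsilon=0$. Then $[qq']_{m+m'}=[q]_m[q']_{m'}$, and $[q]_m=0$ exactly when $\nu(q)>m$. Since $\bY$ is adapted, $\nu\ge m$ on $\cP_{\ge m}$. We obtain an algebra homomorphism
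\[
\theta:\cP^S\to\bC(\bY),\qquad p+\cP_{\ge m+1}\mapsto[p]_m\quad(p\in\cP_{\ge m}).
\]
Let $\fp$ be its kernel and let $F^S_\circ\subset\bP$ be the zero set of $\fp$.

\begin{proposition}\label{component}
The ideal $\fp$ is a minimal prime of $\cP^S$. The variety $F^S_\circ$ is a rational irreducible component of $F^S$, along which $F^S$ is generically reduced.
\end{proposition}
\begin{proof}
The map $\theta$ fixes the elements of $\bY$, so $\cP^S/\fp$ is a domain with field of fractions $\bC(\bY)$. The algebras $\cP^S$ and $\cP$ have the same Hilbert function and hence the same dimension $|\bY|$. Thus $\fp$ is minimal and, in particular, homogeneous. It contains no $X_{[k]}$, so $F^S_\circ$ is a component of $F^S$. Its function field is the degree zero part of $\bC(\bY)$, which is purely transcendental.

For any $J$ we can write $gX_J=p$ in $\cP$ with $g,p\in\bC[\bY]$ and $g\ne0$. Put $m=\nu(g)$. Then $\nu(p)\ge m+s_J$, so $[g]_mX_J=[p]_{m+s_J}$ holds in $\cP^S$. Consequently, inverting the nonzero polynomials in $\bY$ turns $\cP^S$ into the field $\bC(\bY)$. This field is therefore the local ring at $\fp$.
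\end{proof}

\section{The degenerate action}\label{action}

Choose nonzero homogeneous elements $h_{i,j}\in\cP(i+1)$ and put
\[
\xi_{i,j}=h_{i,j}\frac{\partial}{\partial Y_{i,j}},\qquad a_{i,j}=\nu(Y_{i,j}/h_{i,j}).
\]
For a fixed $i$, the $\xi_{i,j}$ are commuting $K(i+1)$-linear derivations of $K(i)$. We call the choice \emph{admissible} if the following two conditions hold.
\begin{enumerate}[label=(\alph*)]
\item For $J$ of depth $i$ we have $\xi_{i,j}X_J\in\cP(i+1)\cap\cP_{\ge s_J-a_{i,j}}$.
\item There is a dominant weight $\mu$ such that $\xi_{i,j}=\sum_\ell g_{i,j,\ell}\,\partial_{i,\ell}$ with all $g_{i,j,\ell}\in\cP(i+1)\cap\cP_\mu$.
\end{enumerate}

\begin{lemma}\label{admissible}
An admissible choice exists.
\end{lemma}
\begin{proof}
By (L), the derivatives $\partial z_{i,\ell}/\partial Y_{i,j}$ and $\partial X_J/\partial Y_{i,j}$, with $J$ of depth $i$, are homogeneous elements of $\bC(\bY(i+1))$. Let $h_{i,j}\in\bC[\bY(i+1)]$ be a homogeneous common denominator for them. After multiplying the $h_{i,j}$ by monomials in the $X_{[k]}$, we may assume that all $h_{i,j}/Y_{i,j}$ have the same dominant degree $\mu$. This gives (b) with $g_{i,j,\ell}=\xi_{i,j}z_{i,\ell}$.

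By~\eqref{gauss} and adaptedness, $\nu(\xi_{i,j}X_J)\ge s_J-a_{i,j}$. Since $\xi_{i,j}X_J$ is a polynomial in $\bY(i+1)$, all of its monomials have $S$-degree at least $s_J-a_{i,j}$. This gives (a).
\end{proof}

Fix an admissible choice and let $\varphi_{i,j}$ act on $\cL$ as the transpose of $\xi_{i,j}\pi_i$. Explicitly,
\[
\varphi_{i,j}=\sum_\ell\varphi^0_{i,\ell}\circ g_{i,j,\ell}^*.
\]
Here, for $g\in\cP_\mu=L_\mu^*$, the map $g^*$ is the Cartan embedding $L_{\la+\mu}\subset L_\la\otimes L_\mu$ followed by contraction with $g$. It vanishes on the summands of $\cL$ that are not of the form $L_{\la+\mu}$.

\begin{proposition}\label{module}
These operators make $\cL$ a $\Phi_n$-module, and $\varphi_{i,j}\cL_{\le m}\subset\cL_{\le m+a_{i,j}}$. Hence $\cL^S$ is a graded $\Phi_n$-module in which $\varphi_{i,j}$ has degree $a_{i,j}$.
\end{proposition}
\begin{proof}
If $i>k$, the image of $\xi_{i,j}\pi_i$ lies in $\cP(i)\subset\cP(k+1)$ and is killed by $\xi_{k,\ell}\pi_k$. This is the transpose of the first relation in~\eqref{relations}. The second relation holds because $\xi_{i,j}$ and $\xi_{i,\ell}$ commute and preserve $\cP(i)$. By (a) and the Leibniz rule, $\xi_{i,j}\pi_i$ maps $\cP_{\ge m}$ to $\cP_{\ge m-a_{i,j}}$. The claimed inclusion is dual to this one.
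\end{proof}

\begin{remark}
Let $\delta:\cL^S\to\cL^S\otimes\cL^S$ be the transpose of the multiplication in $\cP^S$. It is the sum of the Cartan embeddings. The Leibniz rule says that
\[
\delta\varphi_{i,j}=(\varphi_{i,j}\otimes\pi_i^*+\pi_i^*\otimes\varphi_{i,j})\delta.
\]
This is the tensor product rule on which~\cite[Theorem B]{M1} is based.
\end{remark}

Let $\cP^S(i)=\pi_i\cP^S$ be the subalgebra generated by the variables of depth at least $i$. The derivation $\xi_{i,j}$ induces a derivation $\xi^S_{i,j}$ of $\cP^S(i)$ of degree $-a_{i,j}$. It kills $\cP^S(i+1)$ and maps the variables of depth $i$ into $\cP^S(i+1)$, so it is locally nilpotent. Therefore $\exp(c)$ is a well-defined operator on the full dual $\prod_\la L_\la^S$ of $\cP^S$. We can now prove our main result.

\begin{theorem}\label{main}
Let $S$ be arbitrary, let $\bY$ be adapted and let the $h_{i,j}$ be admissible.
\begin{enumerate}[label=(\roman*)]
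\item For regular $\la$ the map $c\mapsto\bC(\exp(c)v^S)_\la$ is a birational morphism from $\bC^{\binom n2}$ to $F^S_\circ\subset\bP(L_\la^S)$.
\item The submodule of $\cL^S$ generated by the vectors $v_\la^S$ is the annihilator of $\fp$. It equals $\cL^S$ if and only if $\initial_SI$ is prime.
\end{enumerate}
\end{theorem}
\begin{proof}
Treat the $c_{i,j}$ as indeterminates and add indeterminates $t_1,\dots,t_{n-1}$. Let $u_n:\cP^S\to\bC[c,t]$ be the homomorphism that takes $X_{[k]}$ to $t_k$ and the other variables to $0$. For $i<n$ put $u_i=\prod_j\exp(c_{i,j}\varphi_{i,j})u_{i+1}$. We claim that $u_i$ is a homomorphism with $u_i=u_i\pi_i$. Indeed, if this holds for $i+1$, then $u_{i+1}=u_{i+1}\pi_i$, and so
\[
u_i=u_{i+1}\circ\exp\Big(\sum_jc_{i,j}\xi^S_{i,j}\Big)\circ\pi_i.
\]
The exponential of a locally nilpotent derivation is a homomorphism, which proves the claim. The same formula shows that $u=u_1$ agrees with $u_i$ on $\cP^S(i)$. It also shows that for $J$ of depth $i<n$
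\begin{equation}\label{recu}
u(X_J)=\sum_jc_{i,j}\,u(\xi^S_{i,j}X_J).
\end{equation}

The map $\theta$ satisfies the same recursion. Since $X_J$ is a linear form in the $Y_{i,j}$, we have $X_J=\sum_j(Y_{i,j}/h_{i,j})\,\xi_{i,j}X_J$. Applying $[\,\cdot\,]_{s_J}$ and using (a), we get
\begin{equation}\label{rectheta}
\theta(X_J)=\sum_j\gamma_{i,j}\,\theta(\xi^S_{i,j}X_J),\qquad\gamma_{i,j}=[Y_{i,j}/h_{i,j}]_{a_{i,j}}.
\end{equation}
Each $\gamma_{i,j}$ is the product of $Y_{i,j}$ and a nonzero element of $\bC(\bY(i+1))$. Hence $c_{i,j}\mapsto\gamma_{i,j}$ and $t_k\mapsto X_{[k]}$ define an isomorphism $\iota:\bC(c,t)\to\bC(\bY)$. By~\eqref{recu}, \eqref{rectheta} and decreasing induction on the depth, $\theta=\iota u$. Thus $\ker u=\fp$, and the $u(X_J)$ generate the field $\bC(c,t)$.

It remains to remove the $t_k$. For $p\in\cP^S$ put $E_p(c)=\langle\exp(c)v^S,p\rangle$. This is the value of $u(p)$ at $t_1=\dots=t_{n-1}=1$. Write $t^\la=\prod t_k^{m_k}$ for $\la=\sum m_k\om_k$. Every $\xi^S_{i,j}$ raises the degree by $\mu$, so
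\[
u(p)=t^\la E_p(t^\mu c)\qquad\text{for }p\in\cP^S_\la.
\]
Therefore such a $p$ lies in $\fp$ if and only if $E_p=0$.

The map $p\mapsto E_p$ is a homomorphism and $E_{X_{[k]}}=1$. Hence the map in (i) is a morphism with affine Pl\"ucker coordinates $E_{X_J}$, and its image is dense in $F^S_\circ$. Put $c'=t^\mu c$. The field $\bC(c',t)=\bC(c,t)$ is generated by the $t_k$ and the $E_{X_J}(c')$. So the $E_{X_J}(c')$ generate $\bC(c')$, which proves birationality.

Finally, the coefficients of $E_p$ are the numbers $\langle\varphi^Tv^S_{\la+|T|\mu},p\rangle/T!$. The vectors $\varphi^Tv^S_{\la+|T|\mu}$ therefore span the annihilator of $\fp$ in $L_\la^S$. Since $\fp$ is a minimal prime, it vanishes exactly when $\cP^S$ is a domain.
\end{proof}

\begin{example}
Let $n=3$ and $s_{23}=1$, with all other $s_J=0$. Then $\initial_SI$ is generated by $X_3X_{12}-X_2X_{13}$. The choice $(Y_{1,2},Y_{1,3},Y_{2,3})=(X_2,X_{23},X_{13})$ is adapted. The derivations
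\[
\xi_{1,2}=X_{12}\partial_{1,2}+X_{13}\partial_{1,3},\qquad\xi_{1,3}=X_{12}\partial_{1,3},\qquad\xi_{2,3}=X_{12}\partial_{2,3}
\]
are admissible with $\mu=\om_2$. The point $\exp(c)v^S$ has coordinates $(X_1,X_2,X_3)=(1,c_{1,2},c_{1,2}c_{2,3})$ and $(X_{12},X_{13},X_{23})=(1,c_{2,3},-c_{1,3})$.
\end{example}

\section{Actions without shifts}\label{noshift}

Adding a constant to all $s_J$ with a given $|J|$ does not change $\initial_SI$. In this section we use this freedom to assume that all $s_{[k]}=0$. Recall that $\sigma(A)_J$ is the least $A$-degree of a monomial in $D_J$. Let $\bY^0$ consist of the $X_{[k]}$ and the variables $Y_{i,j}=X_{[i-1]\cup j}$.

\begin{theorem}\label{standard}
If $S=\sigma(A)$, then $\bY^0$ is adapted, the choice $h_{i,j}=X_{[i]}$ is admissible, and the resulting action is the standard one. For any $S$ with prime $\initial_SI$ and any regular $\la$, the following are equivalent.
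\begin{enumerate}[label=(\roman*)]
\item $S=\sigma(A)$ for some $A$.
\item For some $A$ we have $\varphi^0_{i,j}\cL_{\le m}\subset\cL_{\le m+a_{i,j}}$ for all $i,j,m$, and for the induced action on $L_\la^S$ the points $\exp(c)v_\la^S$ are dense in $F^S$.
\item The set $\bY^0$ is algebraically independent in $\cP^S$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $S=\sigma(A)$. Then $\nu(z_{i,j})=a_{i,j}$ and $\nu(X_J)=\nu(D_J)=s_J$, so $\bY^0$ is adapted. For $h_{i,j}=X_{[i]}$ we have $\xi_{i,j}=\partial_{i,j}$, so (b) holds with $\mu=0$. By~\eqref{laplace},
\begin{equation}\label{troplaplace}
\sigma(A)_J=\min_{j\in J,\ j>i}\big(a_{i,j}+\sigma(A)_{J-j+i}\big)
\end{equation}
for $J$ of depth $i<n$, and this gives (a). The first claim is proved. By Theorem~\ref{main}, (i) implies (ii). Since $\theta$ fixes $\bY^0$, (i) also implies (iii).

Assume (ii). For the standard action on $L_{\om_k}$ we have $\exp(c)e_{[k]}=\sum_JD_J(c)e_J$. Thus $\varphi^Te_{[k]}$ is a nonzero multiple of $e_J$ exactly when $z^T$ occurs in $D_J$. The inclusions in (ii) then give $s_J\le\sigma(A)_J$. If the inequality is strict, $X_J$ vanishes on every $\varphi^Tv^S_{\om_k}$. As in the proof of Theorem~\ref{main}, each $\exp(c)v^S$ is a point of $\Spec\cP^S$, so $X_J$ vanishes on a dense subset of $F^S$. This is impossible, because $\initial_SI$ is prime and contains no variable. Hence (i) holds.

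Assume (iii) and put $a_{i,j}=s_{[i-1]\cup j}$. For $X_J\notin\bY^0$, clearing denominators in $X_J=X_{[k]}D_J$ gives an element $gX_J-p$ of $I$. Here $g$ is a monomial in the $X_{[\ell]}$, and $p\in\bC[\bY^0]$ has least $S$-degree $\sigma(A)_J$. The initial form of this element is neither a monomial nor a polynomial in $\bY^0$. Hence $s_J=\sigma(A)_J$.
\end{proof}

\begin{remark}
Primality and condition (iii) depend only on $\initial_SI$, and both pass from a cone of the Gr\"obner fan to its faces. They hold for the toric degenerations given by the triangular monomial orders of~\cite{M2}, which are used there to study marked chain-order polytopes. Indeed, for such an order the variable $X_{[i-1]\cup j}$ degenerates to $z_{1,1}\cdots z_{i-1,i-1}z_{i,j}$ in the notation of~\cite{M2}. So Makhlin's theorem holds unchanged on all of these cones and their faces.
\end{remark}

The algebra $\cP$ is acted upon by permutations of $[n]$ and by the duality $X_J\mapsto\pm X_{[n]\setminus J}$. These symmetries take homogeneous operators to homogeneous operators and $\bT$-fixed points to $\bT$-fixed points. The next proposition therefore proves the positive half of Theorem~\ref{thmc}.

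\begin{proposition}\label{small}
If $n\le4$ and $\initial_SI$ is toric, then $S$ has the form $\sigma(A)$ up to these symmetries and normalization.
\end{proposition}
\begin{proof}
Consider the quadratic relations obtained by multiplying~\eqref{laplace} by $X_{[i]}$, for $|J|>i$. By~\eqref{troplaplace} it suffices to arrange that the term $X_{[i]}X_J$ survives in each of their initial forms. For $n\le4$ every quadratic Pl\"ucker relation spans its homogeneous component of $I$, so exactly two of its terms survive. For $n=2$ there is nothing to prove, and for $n=3$ a permutation suffices.

Let $n=4$. The only relation with $i=2$ can be dealt with at the end by permuting $2,3,4$. Let $M\subset[4]$ be the pair of indices $j$ whose terms survive in $\sum_j\pm X_jX_{[4]\setminus j}$. We need an $i\in M$ such that, possibly after duality, no term $X_iX_{jk}$ is discarded from a three-term relation. We will then rename $i$ as $1$.

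The variables $X_j=X_{j5}$ and $X_{jk}$ generate the Pl\"ucker algebra of $\Gr(2,5)$. By~\cite{SS} the initial forms of its relations are described by a trivalent tree with leaves $1,\dots,5$. If four leaves are split as $ab|cd$, the term $X_{ab}X_{cd}$ is discarded. The tree has two pairs of leaves with a common neighbour. Call such a pair \emph{lower} if it avoids $5$. There is at least one lower pair. If it is unique and contains $i$, the path from $i$ to $5$ meets all inner vertices, and no $X_iX_{jk}$ is discarded.

Define \emph{upper} pairs in the same way after duality. Say that $X_{12}X_{34}$ is discarded from the relation of $\Gr(2,4)$. Then every lower or upper pair is $\{1,2\}$ or $\{3,4\}$. If $\{1,2\}$ is both lower and upper, then in the domain $\cP^S$
\[
X_1X_{23}=\pm X_2X_{13},\qquad X_{234}X_{14}=\pm X_{134}X_{24},\qquad X_{13}X_{24}=\pm X_{14}X_{23}.
\]
This gives $X_1X_{234}=\pm X_2X_{134}$, so $M=\{1,2\}$. The same applies to $\{3,4\}$.

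Thus a pair of both kinds equals $M$. Its complement is then not of both kinds, so $M$ is the only pair of one of the kinds. If no pair is of both kinds, the lower and upper pairs are unique and complementary, and one of them meets $M$. In either case we have found $i$.
\end{proof}

\section{Toric degenerations that require shifts}\label{counter}

We begin with $n=5$. Let $\cG\subset\cP$ be generated by the $X_J$ with $|J|\in\{2,3\}$. Adding the element $6$ to every two-element set identifies $\cG$ with the Pl\"ucker algebra of $\Gr(3,6)$. This algebra is Cohen--Macaulay of dimension $10$ and degree $42$. Put
\[
\cH=\{15,\ 24,\ 134,\ 235\}.
\]
The triples $156,246,134,235$ are the collinear triples among the six intersection points of four general lines in a plane. We call the other $16$ sets of size $2$ or $3$ \emph{bases}. Their indicator vectors in $\bR^6$ are the vertices of the matroid polytope
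\[
P=\Big\{x\in[0,1]^6:\ \sum_jx_j=3,\ \ \sum_{j\in H}x_j\le2\text{ for the four triples }H\Big\}.
\]
For each $a$ the equations $x_a=0$ and $x_a=1$ define facets of $P$. Indeed, the point whose other five coordinates are equal satisfies all remaining inequalities strictly.

Let $\fa\subset\cG$ be generated by the $X_H$, $H\in\cH$, and put $\bar\cG=\bigoplus_m\fa^m/\fa^{m+1}$. This degeneration belongs to the cone of type EEEE in~\cite{SS}. For a monomial in the generators of $\cG$, let $w$ be the number of its factors of the form $X_{i5}$.

\begin{lemma}\label{grassmannian}
The algebra $\cG/\fa$ is the toric algebra of the vertices of $P$, up to rescaling the variables, and $\bar\cG$ is the polynomial ring over it in the four $X_H$. Moreover, there is a set $\cM$ of monomials that is a basis in both $\cG$ and $\bar\cG$ and has the following property. For every $m$, its elements with $w\ge m$ span the same subspace of $\cG$ as all monomials with $w\ge m$.
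\end{lemma}
\begin{proof}
Let $\cG^w$ be the associated graded algebra of the filtration of $\cG$ by $w$. The straightening law of $\Gr(3,6)$ expresses a product $X_JX_K$ with incomparable $J,K$ through products $X_{J'}X_{K'}$ with $J'\le J,K\le K'$. The triples $i56$ form a chain and an upper set, so straightening never decreases $w$. Hence $\cG^w$ is an algebra with straightening law on the same distributive lattice. Such algebras are Cohen--Macaulay~\cite[Theorem 5.14]{BV}.

We claim that the four $X_H$ form a regular sequence in $\cG^w$. It suffices to show that their zero set has dimension at most $6$. With all of $i,j,k$ in $[4]$, arrange the variables into elements of the exterior algebra of $\bC^4$:
\[
p=(X_{i5}),\qquad q=(X_{ij}),\qquad q'=(X_{ij5}),\qquad r=(X_{ijk}).
\]
Both $(p,q,r)$ and $(p,q',r)$ satisfy the Pl\"ucker relations for flags in $\bC^4$. These are homogeneous in $w$, so they hold in $\cG^w$. The relations $q_{ij}q'_{k\ell}-q_{k\ell}q'_{ij}=\pm p_kr_{ij\ell}\pm p_\ell r_{ijk}$ show that $q$ and $q'$ are proportional on $\Spec\cG^w$. The four equations are $p_1=q_{24}=q'_{23}=r_{134}=0$.

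The solutions with $q=q'=0$ form a set of dimension at most $6$. For the other solutions write $(q,q')=(y\eta,y'\eta)$, where $\eta$ is the Pl\"ucker vector of a plane $E\subset\bC^4$. The equations $y\eta_{24}=y'\eta_{23}=0$ define a three-dimensional subset $\Sigma\subset\bP^1\times\Gr(2,4)$. Over a point of $\Sigma$ there are five parameters: the scale of $(q,q')$, the vector $p\in E$, and $r\in\eta\wedge\bC^4$. The equations $p_1=r_{134}=0$ remove two of them, unless $E$ lies in the span of $e_2,e_3,e_4$ or contains $e_2$. Each of these two conditions defines a projective plane in $\Gr(2,4)$ on which $\eta_{23}$ and $\eta_{24}$ are independent coordinates. So each defines a curve in $\Sigma$. Since $3+3=1+5=6$, the claim follows.

Choose monomials that form a basis of $\cG^w/(X_H)$. Let $\cM$ consist of their products with all monomials in the $X_H$. By the claim, $\cM$ is a basis of $\cG^w$. It is therefore a basis of $\cG$ with the required spanning property. In particular, $\cG$ is free over $\bC[X_H]$. It follows that the $X_H$ form a regular sequence in $\cG$, that $\bar\cG=(\cG/\fa)[X_H]$, and that $\cM$ is a basis of $\bar\cG$.

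Finally, $\cG/\fa$ is Cohen--Macaulay of dimension $6$ and degree $42$. It surjects onto the coordinate ring of the closure of the $(\bC^*)^6$-orbit of our configuration of six points. This is the toric algebra of $P$, and it has dimension $6$. The edges of $P$ generate the root lattice, so its degree is the normalized volume of $P$ in that lattice~\cite[Theorem 4.16]{St}. The polytope $P$ is obtained from the hypersimplex, of volume $66$, by removing four pyramids with disjoint interiors. Each has height one over a product of two triangles and so has volume $6$. The degree is thus $66-24=42$. A nonzero ideal of a graded Cohen--Macaulay algebra has full dimension and contributes to the degree. So the surjection is an isomorphism.
\end{proof}

Now define $S$ by
\begin{equation}\label{weights}
s_5=s_{1234}=2,\qquad s_1=s_{15}=s_{24}=s_{134}=s_{235}=s_{1345}=1,
\end{equation}
with all other $s_J=0$. The toric initial ideals for $n=5$ were enumerated by computer in~\cite{BLMM}. We give a direct proof for the one we need.

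\begin{proposition}\label{five}
For $n=5$ and $S$ as in~\eqref{weights}, the ideal $\initial_SI$ is toric. The variables of sizes $2$ and $3$ generate the subalgebra $\bar\cG$ of $\cP^S$.
\end{proposition}
\begin{proof}
The second claim is clear from the definition of $S$. For the first, we complete a flag $V_2\subset V_3$ using parameters $x_4,x_5,y_4,y_5$. We contract the Pl\"ucker vector of $V_2$ with $x_4e_4^*+x_5e_5^*$ and wedge that of $V_3$ with $y_4e_4+y_5e_5$. This gives a homomorphism $\cP\to\cG[x,y]$ that is the identity on $\cG$. Filter the target by giving the $X_H$ degree $1$, the parameters $x_4,y_4$ degree $2$, and all other generators degree $0$. The homomorphism respects the filtrations. It induces a map $\cP^S\to\bar\cG[x,y]$ that is the identity on $\bar\cG$ and is otherwise given, up to signs, by
\begin{equation}\label{substitution}
X_i\mapsto x_5X_{i5},\quad X_5\mapsto x_4X_{45},\quad X_{ijk5}\mapsto y_5X_{ijk},\quad X_{1234}\mapsto y_4X_{123},
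\end{equation}
where $i,j,k\le4$. Its image is a toric algebra by Lemma~\ref{grassmannian}. We must show that the image of $R_\la$ has dimension at least $\dim L_\la$.

First regard~\eqref{substitution} as a map from $R$ to $\cG[x,y]$. It takes the monomial of a semistandard tableau to a standard monomial of $\cG$ times a monomial in $x,y$. The exponents of $x,y$ record how many of the first and last columns were changed, and in which way. So the tableau can be recovered. Hence the image of $R_\la$ in $\cG[x,y]$ has dimension at least $\dim L_\la$.

Now compare the images in $\cG[x,y]$ and $\bar\cG[x,y]$. Fix $\la$, a $\bT$-weight and a monomial $x_4^ax_5^by_4^cy_5^d$. Its coefficients in either image are spanned by the products $X_{45}^aX_{123}^cN$. Here $N$ runs over the monomials of a fixed degree and weight that have at least $b$ factors $X_{i5}$ and at least $d$ factors $X_{ijk}$ with $i,j,k\le4$. The difference between these two numbers of factors is determined by the degree and weight. Thus the condition on $N$ has the form $w(N)\ge m$. By Lemma~\ref{grassmannian}, those $N$ that lie in $\cM$ form a basis of the span of all the $N$ in $\cG$, and they remain independent in $\bar\cG$. Both algebras are domains, so the image in $\bar\cG[x,y]$ has at least the dimension of the image in $\cG[x,y]$.
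\end{proof}

We pass to arbitrary $n\ge5$. The \emph{trace} of $J\subset[n]$ is $J\cap[5]$. For $x\in F^S$ put $\supp x=\{J:X_J(x)\ne0\}$. A subset of $[5]$ is \emph{present} at $x$ if it is the trace of an element of $\supp x$.

\begin{proposition}\label{alln}
For every $n\ge5$ there is an $S$ with toric $\initial_SI$ such that every $x\in F^S$ has the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item If the trace of $J\in\supp x$ is replaced by a present set of the same size, the result lies in $\supp x$.
\item The bases present at $x$ are the vertices of a face of $P$, possibly empty.
\end{enumerate}
\end{proposition}
\begin{proof}
Realize $X_J$ as the minor $\Delta_J$ of a generic matrix $(\zeta_{r,j})$ with columns $J=\{j_1<\dots<j_k\}$ and rows $[k]$. Give $\zeta_{r,j}$ the degree $-r\max(j-5,0)$. By the rearrangement inequality, the initial form of $\Delta_J$ is $\Delta_{J\cap[5]}\,\zeta_J$, where $\zeta_J=\prod_{j_r>5}\zeta_{r,j_r}$. These forms have the same diagonal terms as the minors. So their semistandard products are linearly independent (see~\cite[Chapter 14]{MS}), and they generate a Gr\"obner degeneration of $\cP$.

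Grade this algebra by the degrees in the rows and by the exponents of all $\zeta_{r,j}$ with $j>5$. The monomial $\zeta_J$ depends only on $J\setminus[5]$ and on the size of the trace. Each nonzero graded component is therefore a monomial times a full graded component of $\cP_5[\Delta_{[5]}]$, where $\cP_5$ is the Pl\"ucker algebra for $n=5$.

Now degenerate again. Give $X_J$ the weight that~\eqref{weights} assigns to its trace, and weight $0$ if the trace is $\varnothing$ or $[5]$. In each component this replaces $\cP_5$ by the toric algebra of Proposition~\ref{five}, whose generators we denote by $\bar X_B$. The result is the toric algebra generated by the elements $\bar X_{J\cap[5]}\,\zeta_J$, where $\bar X_\varnothing=1$ and $\bar X_{[5]}$ is a free variable. An iterated initial ideal is an initial ideal~\cite[Proposition 1.13]{St}, so this algebra is $\cP^S$ for some $S$.

Let $B,B'\subset[5]$ have equal sizes and let $K,K'\subset[n]\setminus[5]$. Then $X_{B\cup K}X_{B'\cup K'}=X_{B'\cup K}X_{B\cup K'}$ in $\cP^S$, which gives (P1). For $k=2,3$ put $K_k=J\setminus[5]$ for some $J\in\supp x$ with trace of size $k$, or $K_k=\varnothing$ if there is no such $J$. The numbers $X_{B\cup K_{|B|}}(x)$, with $B$ a base, satisfy the equations of $\cG/\fa$. The nonzero ones therefore correspond to the vertices of a face of $P$. Together with (P1) this gives (P2).
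\end{proof}

Fix such an $S$ and a regular $\la$. An endomorphism $\varphi$ of $L_\la^S$ is \emph{homogeneous of weight} $\beta\in\bZ^n$ if $t\varphi t^{-1}=t^\beta\varphi$ for $t\in\bT$. We may always assume that $\sum\beta_j=0$.

\begin{lemma}\label{persist}
Let $\varphi$ be homogeneous, and let $x$ be a point with $\exp(c\varphi)x\in F^S$ for all $c\in\bC$. If all bases are present at $x$, then all bases are present at $x'=\exp(\varphi)x$.
\end{lemma}
\begin{proof}
For $\tau\in\bZ^n$ let $x_\tau=\lim_{\epsilon\to0}\epsilon^\tau x$. Its support consists of those $J\in\supp x$ that minimize $\sum_{j\in J}\tau_j$ among the elements of $\supp x$ of the same size. If $\langle\tau,\beta\rangle>0$, then $\epsilon^\tau\exp(\varphi)\epsilon^{-\tau}$ tends to the identity. So $x'_\tau=x_\tau$, and
\begin{equation}\label{survive}
\supp x_\tau\subset\supp x'\qquad\text{whenever }\langle\tau,\beta\rangle>0.
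\end{equation}
Let $\tau^J$ be the vector with entries $-1$ on $J$ and $1$ elsewhere.

Suppose that $\beta=0$. Take $J\in\supp x$ and $\tau=\tau^J$. The points $(\exp(c\varphi)x)_\tau=\exp(c\varphi)x_\tau$ form a connected family of $\epsilon^\tau$-fixed points in $F^S$. For $c=0$ the projection to $\bP(L_{\om_{|J|}})$ is the isolated fixed point $\bC e_J$. So the same holds for $c=1$, and $J\in\supp x'$.

From now on $\beta\ne0$. Say that an index $a$ \emph{protects} $J$ if either $\beta_a>0$ and $a\notin J$, or $\beta_a<0$ and $a\in J$. In this case multiply the $a$th entry of $\tau^J$ by a large number and apply~\eqref{survive}. We see that every protected element of $\supp x$ lies in $\supp x'$. For $a\le5$ with $\beta_a\ne0$, the bases protected by $a$ are the vertices of a facet of $P$, and they are present at $x'$. There are three cases, in which $M$ denotes a large integer.

\emph{At least two of $\beta_1,\dots,\beta_5$ are nonzero.} The face in (P2) for $x'$ contains two distinct facets, so it is all of $P$.

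\emph{All of $\beta_1,\dots,\beta_5$ are zero.} Given a base $B$, put $\tau_j=M\tau^B_j$ for $j\le5$ and $\tau_j=\beta_j$ for $j>5$. Then $\langle\tau,\beta\rangle>0$ and $B$ is present at $x_\tau$. So $B$ is present at $x'$.

\emph{Exactly one $\beta_a$ with $a\le5$ is nonzero.} By (P2) it suffices to find one base that is present at $x'$ and is not protected by $a$. Let $\kappa$ be the sign of $\beta_a$, and choose $b>5$ such that $\beta_b$ has sign $-\kappa$. Suppose that $b$ protects some $J\in\supp x$ with trace of size $2$ or $3$. By (P1) we may replace this trace by a base that is not protected by $a$. The new set is still protected by $b$, and we are done.

Suppose that there is no such $J$. Choose a base $B$ that is not protected by $a$, of size $3$ if $\kappa=1$ and of size $2$ if $\kappa=-1$. Then the symmetric difference $B'$ of $B$ and $\{a\}$ also has size $2$ or $3$. Put
\[
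\tau_j=M^2\tau_j^B\quad(j\in[5]\setminus a),\qquad\tau_a=\tau_a^B=-\kappa,\qquad\tau_b=-\kappa M,
\]
and let the other entries be zero. Then $\langle\tau,\beta\rangle=M|\beta_b|-|\beta_a|>0$. Consider the elements of $\supp x$ of a size in which $B$ occurs as a trace. The entries $\pm M^2$ force the minimizing ones to have trace $B$ or $B'$. No element of $\supp x$ with such a trace is protected by $b$, so $\tau_b$ contributes equally to all of them. The entry $\tau_a$ then selects the trace $B$. By~\eqref{survive}, $B$ is present at $x'$.
\end{proof}

\begin{theorem}\label{nogo}
Let $n\ge5$, let $S$ be as in Proposition~\ref{alln} and let $\la$ be regular. Let $\varphi_1,\dots,\varphi_m$ be homogeneous endomorphisms of $L_\la^S$, and let $\bm v\in F^S$ be $\bT$-fixed. Then $F^S$ is not the closure of the set of points $\exp(c_1\varphi_1)\cdots\exp(c_m\varphi_m)\bm v$.
\end{theorem}
\begin{proof}
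Suppose that it is. Then all these points lie in $F^S$, and one of them has no vanishing Pl\"ucker coordinate. Starting from that point, apply Lemma~\ref{persist} successively to $-c_1\varphi_1,\dots,-c_m\varphi_m$. We find that all bases are present at $\bm v$. By (P1), $\supp\bm v$ then contains two sets of the same size. This is impossible for a $\bT$-fixed point.
\end{proof}

\section{Partial flag varieties and other classical types}\label{other}

Sections~\ref{coordinates} and~\ref{action} depend on the flag variety only through property (L) and the algebraic independence of the $X_{[k]}$. We now verify (L) in other settings.

Let $\bd\subset[n-1]$. The coordinate ring of the partial flag variety $F_\bd$ is generated by the $X_J$ with $|J|\in\bd$. Define depths as before. For $i\le\max\bd$ let $d(i)$ be the least $d\in\bd$ with $d\ge i$. The big cell is parametrized by unitriangular matrices whose only nonzero entries above the diagonal are $z_{i,j}=\pm X_{[d(i)]-i+j}/X_{[d(i)]}$ with $j>d(i)$. Formula~\eqref{laplace} holds with the sum restricted to these $j$, and so does (L). The proofs go through unchanged and give the following.

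\begin{theorem}
Proposition~\ref{component} and Theorem~\ref{main} hold for every Gr\"obner degeneration of $F_\bd$. Here $\Phi_n$ is replaced by its subalgebra generated by the $\varphi_{i,j}$ with $j>d(i)$, the parameter $c$ ranges over $\bC^{\dim F_\bd}$, and regular weights are replaced by positive integer combinations of the $\om_d$, $d\in\bd$.
\end{theorem}

Now let $G$ be simply connected of type $\mathrm B_r$, $\mathrm C_r$ or $\mathrm D_r$, with Bourbaki's numbering of the simple roots. Put $\cP=\bigoplus_\la L_\la^*$ and take as Pl\"ucker variables any weight bases of the $L_{\om_k}^*$. For integer weights $S$ on these variables define $I$, $\cP^S$, $\cL^S$ and $F^S$ as before. Let $v_0^S$ span the trivial representation $L_0^S$.

\begin{theorem}
For every $S$ there is an algebra with $\dim\cP$ generators $\varphi_{i,j}$ and relations~\eqref{relations} that acts on $\cL$ by homogeneous operators, each with its own shift. The action descends to $\cL^S$ and has the following properties. The map $c\mapsto\exp(c)v_0^S$ is a birational morphism to the multicone over a rational, generically reduced component of $F^S$. The vector $v_0^S$ generates $\cL^S$ if and only if $\initial_SI$ is prime.
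\end{theorem}
\begin{proof}
We remove the variables in groups, and a variable removed at step $i$ gets depth $i$. Suppose that the remaining variables are those of degrees $\om_d$, $d\in\bd$, and that we remove those of degree $\om_k$. The projection $G/P_\bd\to G/P_{\bd\setminus k}$ is locally trivial in the Zariski topology. Assume that its fiber is a projective space on which the line bundle of $\om_k$ has degree one. Then (L) holds for this step, with homogeneous coordinates on the generic fiber as the $z_{i,j}$.

In type $\mathrm C_r$ remove $k=r,r-1,\dots,1$. The fibers are the spaces $\bP^{2(r-k)+1}$ of lines in symplectic vector spaces, so the assumption holds. In types $\mathrm B_r$ and $\mathrm D_r$ remove $k=1,\dots,r-1$. The fibers are the spaces $\bP^k$ of Levi subgroups of type $\mathrm A_k$, so it holds again. What remains in these two types is the spinor variety. Its variables are, up to scalars, $X_\varnothing\operatorname{Pf}_J(z)$. Here $z$ is a generic skew-symmetric matrix of size $r+1$ or $r$ respectively, and $|J|$ is even. Remove them in the order of increasing $\min J$, with $X_\varnothing$ last. Expansion of a Pfaffian along its first row gives (L).

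In each case the chain of algebras $\cP(i)$ ends with $\bC$. Lemma~\ref{adapted} applies as it stands. So does Proposition~\ref{component}, because $\bY$ contains a variable of every degree $\om_k$. Choose the $h_{i,j}$ to be homogeneous common denominators as in Lemma~\ref{admissible}, so that (a) holds. Condition (b) is not needed for Proposition~\ref{module}. Finally, repeat the first two paragraphs of the proof of Theorem~\ref{main} with no $t_k$, starting from the homomorphism $v_0^S$ that kills all variables. They show that $p\mapsto\langle\exp(c)v_0^S,p\rangle$ is a homomorphism with kernel $\fp$ whose image generates $\bC(c)$. Both assertions follow.
\end{proof}

\section{Addendum: birational sequences}

The birational sequences of Fang, Fourier and Littelmann~\cite{FaFL} produce degenerations by taking exponentials first and degenerating afterwards. Bossinger~\cite{Bo} asks whether the toric degenerations coming from tropical geometry can be recovered in this way, and she shows that they can for $\Gr(2,n)$. At the level of initial ideals, the example of Section~\ref{counter} gives a negative answer. We make no claim about the abstract isomorphism type of the toric variety.

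Let $n=5$, let $f_1,\dots,f_m$ be any root vectors and let $\bm v\in F$ be $\bT$-fixed. Suppose that all Pl\"ucker coordinates $C_J\in\bC[c_1,\dots,c_m]$ of $\exp(c_1f_1)\cdots\exp(c_mf_m)\bm v$ are nonzero. Give $c_k$ a degree $b_k\in\bR$ and let $s'_J$ be the least degree of a monomial in $C_J$. Any monomial order agrees with such a grading on a given finite set of monomials, so this setting covers the orders used in~\cite{FaFL,Bo}.

\begin{proposition}
For $S$ as in~\eqref{weights} we have $\initial_{S'}I\ne\initial_SI$.
\end{proposition}
\begin{proof}
Suppose that the ideals are equal. Then the toric ideal of $P$ is homogeneous for $S'$, so on the bases $S'$ is the restriction of a linear function $(\rho_1,\dots,\rho_6)$ on $\bR^6$. If $f_k$ takes $e_i$ to $e_j$, replace $b_k$ by $b_k-\rho_j+\rho_i$. This does not change $\initial_{S'}I$, and it makes $S'$ constant on the bases of each size.

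Each $X_H$, $H\in\cH$, occurs in a three-term relation whose other variables are indexed by bases. By Lemma~\ref{grassmannian}, the initial form of this relation does not involve $X_H$. Hence our product has the following property: in each of the sizes $2$ and $3$, the least degree of a monomial in the $C_J$ is attained exactly for the bases.

Let $C'_J$ be the coordinates of the product with its first factor removed, and let $f_1$ take $e_i$ to $e_j$. Then $C_J=C'_J\pm c_1C_{J-j+i}$ if $j\in J$ and $i\notin J$, and $C_J=C'_J$ otherwise. The index $j$ lies in two sets of $\cH$, and one of them, $H$, avoids $i$. The set $H-j+i$ is a base, so
\[
s'_{H-j+i}<s'_H\le b_1+s'_{H-j+i}.
\]
Thus $b_1>0$, and the $C'_J$ have the same property as the $C_J$. By induction the empty product has this property, which is absurd.
\end{proof}

\end{document}
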